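\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqn}{\mathbb{F}_{q^n}}
\newcommand{\Fqk}{\mathbb{F}_{q^k}}
\newcommand{\Fqs}{\mathbb{F}_{q^s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{Subgeometries in arbitrary position\\ in the Andr\'e/Bruck-Bose representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
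\maketitle

\begin{abstract}
We characterise the Andr\'e/Bruck-Bose representation in $\PG(rn,q)$ of every $\Fqs$-subgeometry of $\PG(r,q^n)$ not contained in the hyperplane at infinity, in every dimension and with no restriction on $q$ or $n$. We determine which projections of the Veronese surface give external $\Fq$-subplanes, a problem posed by Rottey, Sheekey and Van de Voorde. The answer includes an exceptional family that comes from finite projective planes. We also characterise the varieties of $\Fq$-subgeometries by their section at infinity, without assuming that they are rational.
\end{abstract}

\section{Preliminaries}

The \emph{Andr\'e/Bruck-Bose representation} (\emph{ABB-representation}) \cite{Andre,BB} models $\PG(2,q^n)$ inside $\PG(2n,q)$, and the same construction models $\PG(r,q^n)$ inside $\PG(rn,q)$ \cite{BC}. For $n=3$, Barwick and Jackson \cite{BJ1,BJ2} characterised the $\Fq$-sublines and the secant and tangent $\Fq$-subplanes. Rottey, Sheekey and Van de Voorde \cite{RSV} treated general $n$. They characterised tangent $\Fqs$-sublines and secant $\Fqs$-subplanes and, for $q\geq n$, external $\Fq$-sublines and tangent $\Fq$-subplanes. Their criterion for external $\Fqs$-sublines also requires $n$ to be a prime power. Lavrauw and Zanella \cite{LZ} described the curves and ruled surfaces that occur for all $q$, and certain linear sets are treated in \cite{DDV}.

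Less is known about external $\Fq$-subplanes. The closing remark of \cite{RSV} shows that they are represented by projections of a Veronese surface, and asks which projections arise. For $n=3$, Barwick and Jackson \cite{BJ3} proved that the representation is an intersection of nine quadrics. We know of no earlier converse, even for $n=3$.

The plan of the paper is the following. The rest of this section fixes coordinates and attaches to each subgeometry a divisor $k$ of $n$, its \emph{index}. In Section~\ref{sec:subgeometries} we characterise all $\Fqs$-subgeometries not contained in the hyperplane at infinity (Theorem~\ref{thm:general}). We then give a second characterisation of $\Fq$-subgeometries, in which no parametrisation is assumed (Theorem~\ref{thm:intrinsic}).

Section~\ref{sec:subplanes} deals with $\Fq$-subplanes. We recognise them from their curve at infinity (Theorem~\ref{thm:surface}), and we decide for a given projection of the Veronese surface whether it represents an external subplane (Theorem~\ref{thm:external}). Finally, we show that a surface of the right projective type which contains the transversal lines must represent an external subplane if $k=3$, but need not do so for any $k\geq4$ (Theorem~\ref{thm:transversals}).

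Throughout, $\F$ is the algebraic closure of $\Fq$ and $p$ is its characteristic. Varieties are taken over $\F$, and $\sigma$ denotes the $q$-Frobenius map. We use standard facts on divisors and blow-ups \cite{Hartshorne}, and the following theorem.

\begin{result}[Lang \cite{Lang}]\label{lang}
Every element of $\GL(m+1,\F)$ can be written as $(\beta^\sigma)^{-1}\beta$ with $\beta\in\GL(m+1,\F)$. The same holds in $\PGL(m+1,\F)$.
\end{result}

\subsection{The ABB-representation of $\PG(r,q^n)$ in $\PG(rn,q)$}

Write the points of $\PG(r,q^n)$ as $(a,c)_{\Fqn}$ with $a\in\Fqn^r$ and $c\in\Fqn$, and let $\pi_\infty$ be the hyperplane $c=0$. Write the points of $\Sigma=\PG(rn,q)$ as $(a,c)_{\Fq}$ with $a\in\Fqn^r$ and $c\in\Fq$, and let $H_\infty$ be the hyperplane $c=0$. Points with $c\neq0$ are \emph{affine}. For $k\mid n$, the sets $\Fqk a$, $a\neq 0$, define a Desarguesian $(k-1)$-spread $\D_k$ of $H_\infty$. The elements of $\D_n$ represent the points of $\pi_\infty$, and the affine points are represented by
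\[
\phi:(a,1)_{\Fqn}\mapsto(a,1)_{\Fq}.
\]
For a point set $B$, we write $\phi(B)$ for the image of its affine points.

An $m$-dimensional \emph{$\Fqs$-subgeometry}, where $s\mid n$ and $1\leq m\leq r$, is the point set defined by the $\Fqs$-span of $m+1$ vectors $b_0,\ldots,b_m$ that are independent over $\Fqn$. Subgeometries of $\pi_\infty$ are described by field reduction \cite{LV}, so we assume from now on that subgeometries are not contained in $\pi_\infty$. A subgeometry is \emph{external} if it is disjoint from $\pi_\infty$.

\subsection{Secant spaces and the index of a subgeometry}

\begin{definition}
Let $k\mid n$. A \emph{secant $(m,k)$-space} is an $mk$-space $S$ of $\Sigma$, not in $H_\infty$, such that $S\cap H_\infty$ is spanned by $m$ elements of $\D_k$, and the elements of $\D_n$ containing these span an $(mn-1)$-space.
\end{definition}

Equivalently, the affine part of $S$ is $a+\Fqk u_1+\cdots+\Fqk u_m$, with $u_1,\ldots,u_m$ independent over $\Fqn$. This set is $\phi(B_S)$, where $B_S$ is the $\Fqk$-subgeometry spanned by $(u_1,0),\ldots,(u_m,0),(a,1)$. With respect to these vectors, the points of $B_S$ have coordinates $(y,c)\in\Fqk^m\times\Fqk$, and those of $S$ have coordinates $(y,c)\in\Fqk^m\times\Fq$.

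As in \cite{RSV}, we give the extension $S^*\simeq\PG(mk,\F)$ coordinates $(y_0;\ldots;y_{k-1};c)$, with $y_i\in\F^m$, in which the points of $S$ are $(y;y^q;\ldots;y^{q^{k-1}};c)$. Indices are read modulo $k$, and $H_\infty$ also denotes the hyperplane $c=0$ of $S^*$. The \emph{transversal spaces} of $S$ are the $(m-1)$-spaces
\[
\Pi_i:\quad c=0,\quad y_j=0\ \text{ for all } j\neq i .
\]
They satisfy $\Pi_i^\sigma=\Pi_{i+1}$ and form the indicator set of the spread induced by $\D_k$ on $S\cap H_\infty$.

Let $B$ be the $\Fqs$-subgeometry spanned by $b_0,\ldots,b_m$, and let $\lambda_j$ be the last coordinate of $b_j$. After reordering and multiplying by a common scalar, $\lambda_0=1$. The \emph{index} of $B$ is the integer $k$ with $\Fqk=\Fqs(\lambda_1,\ldots,\lambda_m)$. The vectors $b_0$ and $b_j-\lambda_jb_0$ $(j\geq1)$ define a secant $(m,k)$-space $S$ with $B\subseteq B_S$, which we call the \emph{secant space of $B$}. Geometrically, $B_S$ is the smallest $m$-dimensional subgeometry that contains $B$ and has a hyperplane in $\pi_\infty$.

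\begin{lemma}\label{lem:form}
Let $S$ be a secant $(m,k)$-space and let $s\mid k$. The $m$-dimensional $\Fqs$-subgeometries contained in $B_S$ are the sets
\begin{equation}\label{eq:B}
B=\{(A(x),\ell(x))_{\Fqk}\mid x\in\Fqs^{m+1}\setminus\{0\}\},
\end{equation}
where $\ell$ and the $m$ entries of $A$ form a basis of the linear forms over $\Fqk$. The index of $B$ divides $k$. It equals $k$, so that $S$ is the secant space of $B$, if and only if the $k/s$ conjugates of $\ell$ over $\Fqs$ are pairwise non-proportional.
\end{lemma}

\begin{proof}
If $B_S$ contains a frame of $B$, then a common multiple of the vectors $b_j$ lies in the $\Fqk$-space defining $B_S$. This gives \eqref{eq:B}, and the converse is clear. The coefficients of $\ell$ are proportional to the $\lambda_j$. So the number of conjugates of $\ell$, up to proportionality, is the degree of $\Fqs(\lambda_1,\ldots,\lambda_m)$ over $\Fqs$.
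\end{proof}

\subsection{Projections of Veronese varieties}

Let $s\mid k$. Take $s$ groups $X^{(0)},\ldots,X^{(s-1)}$ of $m+1$ variables as coordinates on $\PP=\PG(m,\F)^s$. Let $\sigma$ act on polynomials by raising the coefficients to the $q$-th power and replacing $X^{(j)}$ by $X^{(j+1)}$, with $j$ modulo $s$. We identify a point $x$ of $\PG(m,q^s)$ with the point $\hat x=(x,x^q,\ldots,x^{q^{s-1}})$ of $\PP$. Then $F^\sigma(\hat x)=F(\hat x)^q$ for every polynomial $F$.

\begin{definition}
Let $S$ be a secant $(m,k)$-space. A \emph{Veronese map of order $s$} into $S^*$ is a rational map
\[
\psi=(G_0;\ldots;G_{k-1};N):\PP\dashrightarrow S^*,
\]
where $N$ is a form and each $G_i$ is an $m$-tuple of forms, such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item all these forms have degree $k/s$ in each group of variables;
\item they are linearly independent and have no common factor;
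\item $N^\sigma=N$ and $G_i^\sigma=G_{i+1}$.
\end{itemize}
For $Z\subseteq\PP$, we write $\psi(Z)$ for the image of the points of $Z$ at which $\psi$ is defined.
\end{definition}

For $s=1$, these maps are the projections of the Veronese variety of degree $k$ that are defined over $\Fq$, have no fixed component, and have image spanning $S^*$. For $s>1$ they are projections of a twisted Segre--Veronese variety, as studied in \cite{DLP}. In all cases $\psi(\PG(m,q^s))\subseteq S$. The following condition will single out the subgeometries.
\begin{itemize}
\item[(T)] The map $\psi$ sends a hypersurface of $\PP$ into the transversal space $\Pi_0$. That is, some irreducible polynomial divides $N$ and all entries of the $G_i$ with $i\neq0$.
\end{itemize}

\section{The ABB-representation of subgeometries}\label{sec:subgeometries}

\subsection{The variety of a subgeometry}

Let $B$ be an $\Fqs$-subgeometry of index $k$ with secant space $S$, written as in \eqref{eq:B}. Put $\ell_i=\ell(X^{(0)})^{\sigma^i}$ and $A_i=A(X^{(0)})^{\sigma^i}$. By Lemma~\ref{lem:form}, $\ell_0,\ldots,\ell_{k-1}$ are pairwise non-proportional. Clearing denominators by means of the norm, as is done for sublines and subplanes in \cite{RSV}, we define
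\[
\psi_B=\left(A_0\frac{N}{\ell_0};\ \ldots;\ A_{k-1}\frac{N}{\ell_{k-1}};\ N\right),\qquad N=\ell_0\cdots\ell_{k-1}.
\]
The closure $\V_B$ of the image of $\psi_B$ is the \emph{variety of $B$}. Another choice of the vectors $b_j$ only changes the parameters, so $\V_B$ depends only on $B$.

\begin{lemma}\label{lem:standard}
The map $\psi_B$ is a Veronese map of order $s$ satisfying {\rm(T)}, and $\V_B$ contains every $\Pi_i$. The set $\phi(B)$ consists of the affine points of $\psi_B(\PG(m,q^s))$.
\end{lemma}

\begin{proof}
The degrees and the conjugacy relations are clear. No entry of $A_i$ is divisible by $\ell_i$, so the forms have no common factor. Suppose that $\sum_iL_iN/\ell_i+\alpha N=0$, where $\alpha\in\F$ and $L_i$ is a combination of the entries of $A_i$. Then $\ell_i$ divides $L_i$, so $L_i=0$ for all $i$, and $\alpha=0$. Hence the forms are independent.

A general point $x$ of the hypersurface $\ell_i=0$ is mapped to the point of $\Pi_i$ with $y_i=A_i(x)$, and these points are dense in $\Pi_i$. Finally, $N(\hat x)$ is the norm of $\ell(x)$ from $\Fqk$ to $\Fq$. So $\psi_B(\hat x)$ is affine precisely when $\ell(x)\neq0$, and it is then the point $(A(x)/\ell(x),1)_{\Fq}$.
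\end{proof}

For $s=1$ we also need equations. Given a point of $S^*$, let $w_i\in\F^{m+1}$ be the unique vector with $A_i(w_i)=y_i$ and $\ell_i(w_i)=c$. Its entries are linear forms on $S^*$. For $m=2$ and $k=3$, the next lemma gives nine quadrics, as in \cite{BJ3}.

\begin{lemma}\label{lem:quadrics}
Let $s=1$. The affine part of $\V_B$ is the set of affine points at which all $2\times2$ minors of the matrix $(w_0,\ldots,w_{k-1})$ vanish. The map $\psi_B$ is an isomorphism over $\Fq$ from the complement of $N=0$ onto this affine part, with inverse $w_0$. In particular, $\phi(B)$ is the set of affine $\Fq$-rational points of $\V_B$.
\end{lemma}

\begin{proof}
At $\psi_B(x)$ we have $w_i=(N/\ell_i)(x)\,x$, so the minors vanish on $\V_B$. Conversely, suppose that they vanish at a point with $c\neq0$. Then $w_i=t_ix$ for some vector $x$, and $t_i\ell_i(x)=c$. Hence $y_i=cA_i(x)/\ell_i(x)$, and the point is $\psi_B(x)$. The other claims follow.
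\end{proof}

\subsection{Subgeometries as projected Veronese varieties}

\begin{theorem}\label{thm:general}
Let $q$ be any prime power, let $s\mid k\mid n$ and let $1\leq m\leq r$. A set $M$ of affine points of $\PG(rn,q)$ is the ABB-representation of the affine points of an $m$-dimensional $\Fqs$-subgeometry of index $k$ if and only if there are a secant $(m,k)$-space $S$ and a Veronese map $\psi$ of order $s$ into $S^*$ such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(i)}] $M$ is the set of affine points of $\psi(\PG(m,q^s))$;
\item[{\rm(ii)}] $\psi$ satisfies {\rm(T)}.
\end{itemize}
Moreover, every Veronese map satisfying {\rm(T)} is of the form $\psi_B$, up to a cyclic shift of the groups of variables.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:standard}. Conversely, let $f$ be an irreducible polynomial as in (T), scaled so that one coefficient is $1$, and put $f_i=f^{\sigma^i}$. Then $f_i$ divides $N$ and all $G_j$ with $j\not\equiv i \pmod k$. It does not divide all entries of $G_i$, as the forms have no common factor. Hence $f_0,\ldots,f_{k-1}$ are pairwise non-proportional factors of $N$.

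The total degree of $N$ is $k$. So every $f_i$ is a linear form in a single group of variables, and $N$ is a scalar multiple of $f_0\cdots f_{k-1}$. A cyclic shift of the groups commutes with $\sigma$ and permutes the points $\hat x$, so we may assume that $f=\ell(X^{(0)})$.

The factor $f_k$ of $N$ does not divide all entries of $G_0$, so it is proportional to $f_0$. By our scaling $f_k=f_0$, and $\ell$ is defined over $\Fqk$. Thus $f_0\cdots f_{k-1}$ is fixed by $\sigma$, and after multiplying $\psi$ by an element of $\Fq^*$ it equals $N$.

The entries of $G_0$ are divisible by $f_1\cdots f_{k-1}=N/f$. Comparing degrees gives $G_0=A(X^{(0)})N/f$ for an $m$-tuple $A$ of linear forms. Since $G_0$ is fixed by $\sigma^k$, the tuple $A$ is defined over $\Fqk$. Since $N$ and the entries of $G_0$ are independent, so are $\ell$ and the entries of $A$. By Lemma~\ref{lem:form}, the pair $(A,\ell)$ defines a subgeometry $B$ of index $k$. Then $\psi=\psi_B$, and $M=\phi(B)$ by Lemma~\ref{lem:standard}.
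\end{proof}

\begin{remark}
For $m=s=1$, the image of $\psi$ is a normal rational curve of degree $k$, and (T) says that it passes through the conjugate points $\Pi_0,\ldots,\Pi_{k-1}$. This is the criterion of \cite{BJ1,RSV} for external sublines. For $m=1$ and $s>1$ we obtain the external $\Fqs$-sublines for every $n$. Small values of $q$ need no separate treatment, because the extension is taken from the map $\psi$ and not from the finite set $M$.
\end{remark}

\subsection{Subgeometries and their section at infinity}

We now drop the assumption that a parametrisation is given. Let $\V\subset S^*$ be an irreducible variety not contained in $H_\infty$, and let $\widetilde\V$ be its normalisation. The \emph{divisor at infinity} is the divisor $H$ cut out on $\widetilde\V$ by $c=0$. We call $\V$ \emph{linearly normal} if every section of $\cO(H)$ on $\widetilde\V$ is the restriction of a linear form. We write $\Lambda_i=\langle\Pi_j\mid j\neq i\rangle$.

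\begin{theorem}\label{thm:intrinsic}
Let $S$ be a secant $(m,k)$-space with $k\geq2$. Let $\V\subset S^*$ be an irreducible $m$-dimensional variety, defined over $\Fq$ and not contained in $H_\infty$. Then $\V$ is the variety of an $m$-dimensional $\Fq$-subgeometry of index $k$ if and only if
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(V1)}] $\V$ contains the transversal spaces;
\item[{\rm(V2)}] $\V$ is linearly normal and its divisor at infinity is reduced;
\item[{\rm(V3)}] $\V\cap H_\infty\subseteq\Lambda_0\cup\langle\Lambda_1,h\rangle$ for some hyperplane $h$ of $\Pi_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U_i$ be the space of rational functions on $\V$ spanned by the entries of $y_i/c$. Put $W_i=\F+U_i$ and $W=\sum_iW_i$. Linear normality means that $W$ contains every function whose divisor on $\widetilde\V$ is at least $-H$.

\emph{The conditions are sufficient.}
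Choose a prime divisor $\Delta_i$ of $\widetilde\V$ lying over $\Pi_i$. It has multiplicity one in $H$. So along $\Delta_i$, every non-zero combination of the entries of $y_i/c$ has a simple pole, while the elements of $W_j$, $j\neq i$, are regular. It follows that $\dim U_i=m$ and $W=\F\oplus U_0\oplus\cdots\oplus U_{k-1}$. Moreover, an element of $W$ is regular along $\Delta_i$ exactly when its $U_i$-component is zero.

The hyperplane $\langle\Lambda_1,h\rangle$ of $H_\infty$ is defined by a linear form in $y_1$. Let $v\in U_1$ be this form divided by $c$. By (V3), along each component of the reduced divisor $H$, either $v$ is regular or all of $U_0$ is regular. So the elements of $vU_0$ have at most simple poles, and $vU_0\subseteq W$ by (V2). These functions are regular along $\Delta_j$ for $j\neq0,1$, whence
\[
vU_0\subseteq U_0\oplus W_1 .
\]
Let $T(u)$ be the $U_0$-component of $vu$. The linear map $T$ of $U_0$ has an eigenvector $u$, with eigenvalue $\lambda$ say. Then $(v-\lambda)u\in W_1$ is regular along $\Delta_0$, where $u$ has a pole. Hence $v-\lambda$ vanishes along $\Delta_0$. Therefore every element of $(v-\lambda)U_0$ is regular along $\Delta_0$, and so lies in $W_1$. Since also $v-\lambda\in W_1$, a comparison of dimensions gives
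\begin{equation}\label{eq:W}
(v-\lambda)W_0=W_1 .
\end{equation}

Consider the projections $\pi_i=(y_i,c):\V\dashrightarrow\PG(m,\F)$, which satisfy $\pi_i^\sigma=\pi_{i+1}$. By \eqref{eq:W}, $\pi_1=\gamma\pi_0$ for some $\gamma\in\PGL(m+1,\F)$. Write $\gamma=(\beta^\sigma)^{-1}\beta$ by Result~\ref{lang}. Then $\pi=\beta\pi_0$ is fixed by $\sigma$, and $\pi_i=(\beta^{\sigma^i})^{-1}\pi$ for all $i$. All affine coordinates on $\V$ are therefore functions of $\pi$, and as $\dim\V=m$, the map $\pi$ is birational.

From $\pi_k=\pi_0$ we get $\beta^{\sigma^k}=\beta$. So $\beta^{-1}$ is given by a basis $(A,\ell)$ of linear forms over $\Fqk$, and $y_i/c=A_i(\pi)/\ell_i(\pi)$. The $\ell_i$ are pairwise non-proportional because the $W_i$ are distinct. By Lemma~\ref{lem:form}, $(A,\ell)$ defines a subgeometry $B$ of index $k$, and $\V=\V_B$.

\emph{The conditions are necessary.}
Let $\V=\V_B$. As $\V_B$ spans $S^*$, the secant space of $B$ is $S$, and (V1) holds by Lemma~\ref{lem:standard}. Identify the function fields of $\V$ and $\PG(m,\F)$ by Lemma~\ref{lem:quadrics}. Then $W_i=\{L/\ell_i\mid L\text{ a linear form}\}$.

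Write $\ell_0/\ell_1=v-\lambda$ with $0\neq v\in U_1$ and $\lambda\in\F$. Then \eqref{eq:W} holds, so $vU_0\subseteq W$. Multiplying these relations by $c^2$ gives quadrics containing $\V$. On $c=0$ they say that $y_0=0$ or that the numerator of $v$ vanishes, which is (V3).

It remains to prove (V2). Let $\nu$ be a discrete valuation of the function field, trivial on $\F$ and with value group $\mathbb Z$. Choose a linear form $Z_0$ such that $\nu(L/Z_0)\geq0$ for all linear forms $L$, and put $\nu(L)=\nu(L/Z_0)$ and $t=\max_i\nu(\ell_i)$. The minimum of $\nu$ on $W$ is $-t$. As $W$ generates $\cO(H)$, we have two facts:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] if $\nu$ is the order along a prime divisor of $\widetilde\V$, then that divisor has multiplicity $t$ in $H$;
\item[(b)] for any $\nu$, every function $f$ with divisor at least $-H$ satisfies $\nu(f)\geq-t$.
\end{itemize}

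Let $\nu$ be the order along a component $\Delta$ of $H$, so that $t>0$. Among the $\ell_i$ with $\nu(\ell_i)=t$, choose a basis $Z_1,\ldots,Z_\rho$ of their span. Complete $Z_0,\ldots,Z_\rho$ to a basis $Z_0,\ldots,Z_m$ of the linear forms. Near the generic point of the image of $\Delta$, affine coordinates on $\V$ are given by the functions $(L/Z_0)(Z_1/\ell_i)$. Their residues lie in the field generated by the residues of the $m-1$ functions
\[
Z_2/Z_1,\ \ldots,\ Z_\rho/Z_1,\quad Z_{\rho+1}/Z_0,\ \ldots,\ Z_m/Z_0 .
\]
The image of $\Delta$ has dimension $m-1$, so these residues are algebraically independent. Thus $\nu$ is trivial on the field $K$ generated by the $m-1$ functions. The whole function field is $K(z)$, where $z=Z_1/Z_0$ and $\nu(z)=t>0$. So $\nu$ is $t$ times the $z$-adic valuation, which forces $t=1$. By (a), $H$ is reduced.

Finally, let $f$ have divisor at least $-H$. Applying (b) to the hypersurfaces of $\PG(m,\F)$ shows that $f=G/N$ for a form $G$ of degree $k$. Now let $F$ be a subspace of codimension two that lies in exactly $\mu\geq2$ of the hyperplanes $\ell_i=0$. For the order of vanishing along $F$ we have $t=1$, so by (b), $G$ vanishes to order at least $\mu-1$ along $F$. Consequently the restriction of $G$ to $\ell_i=0$ is divisible by the restriction of $N/\ell_i$. The quotient is the restriction of a linear form $L_i$. The form $G-\sum_iL_iN/\ell_i$ vanishes on all $k$ hyperplanes, so it is a scalar multiple of $N$. Hence $f\in W$.
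\end{proof}

\section{The ABB-representation of subplanes}\label{sec:subplanes}

In this section $m=2$ and $s=1$, a \emph{subplane} is an $\Fq$-subplane, and $S$ is a secant $(2,k)$-space. The $\Pi_i$ are now lines, and a Veronese map is a projection of the Veronese surface of degree $k$. We do not distinguish a linear form from the line that it defines.

A subplane of index $1$ is secant. For $k\geq2$, a point of $\PG(2,q)$ on $\ell_0$ lies on every $\ell_i$, and a point common to all $\ell_i$ is fixed by $\sigma$. So $B$ is tangent if the lines $\ell_i$ are concurrent, and external otherwise. In particular, external subplanes have index at least $3$.

\subsection{The curve at infinity}

A \emph{multiple point} of a set of lines is a point $P$ lying on $\mu_P\geq2$ of them. The blow-up in the next lemma is familiar from the theory of line arrangements \cite{Schenck}, and the graph used in its proof is studied in \cite{FSW,GST}.

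\begin{lemma}\label{lem:blowup}
Let $B$ be a subplane of index $k\geq2$. Then $\V_B$ is smooth, being isomorphic to the blow-up of the plane at the multiple points of $\ell_0,\ldots,\ell_{k-1}$. Its curve at infinity is reduced. It consists of the lines $\Pi_i$ and of pairwise disjoint normal rational curves $E_P$, one for each multiple point $P$. The curve $E_P$ has degree $\mu_P-1$, and it meets $\Pi_i$ if and only if $P\in\ell_i$. Hence
\[
\deg\V_B=k+\sum_P(\mu_P-1).
\]
\end{lemma}

\begin{proof}
The entries of $\psi_B$ span the same space as the products $X_jN/\ell_i$. So $\V_B$ is the Segre image of the closure of the graph of $x\mapsto((N/\ell_i)(x))_i$. This closure is the blow-up of the plane along the ideal $J$ generated by the forms $N/\ell_i$.

The ideal $J$ is trivial away from the multiple points. At $P$ it is generated by the $\mu_P$ products of $\mu_P-1$ of the lines through $P$. These are independent binary forms of degree $\mu_P-1$, so $J$ is locally the $(\mu_P-1)$-th power of the maximal ideal. Thus $\V_B$ is the blow-up at the multiple points, and the exceptional curve $E_P$ is embedded by all binary forms of degree $\mu_P-1$.

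The curve at infinity is the total transform of $N=0$ minus $\sum_P(\mu_P-1)E_P$. This is the sum of the curves $E_P$ and the strict transforms of the lines $\ell_i$, and the latter are the lines $\Pi_i$.
\end{proof}

For a tangent subplane there is one curve $E_P$ and the degree is $2k-1$, in agreement with the scroll of \cite{RSV}. If no three of the $\ell_i$ are concurrent, the degree is $\binom{k+1}{2}$.

\begin{theorem}\label{thm:surface}
Let $k\geq2$, and let $\V\subset S^*$ be a smooth irreducible surface, defined over $\Fq$ and not contained in $H_\infty$. Then $\V$ is the variety of a subplane of index $k$ if and only if
\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(S1)}] its curve at infinity is reduced and contains the transversal lines;
\item[{\rm(S2)}] every further component $E$ of this curve meets more than $\deg E$ transversal lines;
\item[{\rm(S3)}] at most one further component meets both $\Pi_0$ and $\Pi_1$.
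\end{itemize}
The subplane is tangent if there is exactly one further component, and external otherwise.
\end{theorem}

\begin{proof}
Necessity and the last sentence follow from Lemma~\ref{lem:blowup}. For sufficiency we verify the conditions of Theorem~\ref{thm:intrinsic}. Condition (V1) is part of (S1).

By (S2), a section of $\cO(H)$ that vanishes on all $\Pi_i$ vanishes on every further component. As $H$ is reduced, such a section is a multiple of $c$. So the sections form a space of dimension at most $2k+1$. The surface spans $S^*$, and (V2) follows.

A further component $E$ spans a space of dimension at most $\deg E$, and points on distinct transversal lines are independent. By (S2), $E$ therefore meets each transversal line at most once, and lies in the span of the points of intersection. So $E\subseteq\Lambda_i$ whenever $E$ is disjoint from $\Pi_i$. If a component meets both $\Pi_0$ and $\Pi_1$, let $h$ be its point on $\Pi_1$; otherwise let $h$ be any point of $\Pi_1$. Then (V3) holds.
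\end{proof}

\subsection{External subplanes}

Theorem~\ref{thm:general} characterises subplanes by the existence of a suitable Veronese map. We now start from a \emph{given} Veronese map and decide whether it represents an external subplane. First we replace (T) by a count of points in the $\Fqk$-extension.

\begin{lemma}\label{lem:count}
Let $k\geq3$. A Veronese map $\psi$ satisfies {\rm(T)} if and only if $\psi(\PG(2,q^k))$ contains more than $2k$ points of $\Pi_0$.
\end{lemma}

\begin{proof}
If (T) holds, then $\psi=\psi_B$. At least $q^k+2-k>2k$ points of $\PG(2,q^k)$ lie on $\ell_0$ and on no other $\ell_i$, and they are mapped injectively into $\Pi_0$.

Suppose that (T) fails. By conjugation, no curve is mapped into any $\Pi_i$. Let $Z_i$ be the set of points of $\PG(2,\F)$ mapped into $\Pi_i$. These sets are disjoint and conjugate, and their union $Z$ lies on $N=0$. Let $C$ be an irreducible component of $N=0$. There are two indices $i\neq j$ such that neither $G_i$ nor $G_j$ vanishes identically on $C$. Every point of $Z$ is a zero of $G_i$ or of $G_j$, so B\'ezout's theorem gives $|Z\cap C|\leq2k\deg C$. Summing over $C$ yields $k|Z_0|\leq2k^2$.
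\end{proof}

A second kind of Veronese map also represents subplanes. Let $\cP$ be a finite subplane of $\PG(2,\F)$ of order $Q$, where a triangle counts as a subplane of order $1$. For a point $P$ of $\cP$, let $g_P$ be the product of the $Q+1$ lines of $\cP$ through $P$. Let $\Gamma(\cP)$ be the span of the forms $g_P$.

\begin{lemma}\label{lem:duality}
The space $\Gamma(\cP)$ has dimension $3$ and no common factor. The rational map $\theta$ of the plane defined by a basis of $\Gamma(\cP)$ is injective on the complement of the lines of $\cP$. If $Q>1$, then $Q$ is a power of $p$ and $\theta$ is inseparable.
\end{lemma}

\begin{proof}
For $Q=1$, $\theta$ is the quadratic transformation $(X_1X_2,X_0X_2,X_0X_1)$ in suitable coordinates. For $Q>1$, the subplane is coordinatised by a finite subfield of $\F$, so we may take $\cP=\PG(2,Q)$. Up to scalars, $g_P(x)=\det(P,x,x^Q)$, and the product of all lines of $\cP$ is $\det(x,x^Q,x^{Q^2})$. So we may take $\theta(x)=x\times x^Q$. The claims follow from
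\[
\theta(\theta(x))=(x\times x^Q)\times(x^Q\times x^{Q^2})=\det(x,x^Q,x^{Q^2})\,x^Q .\qedhere
\]
\end{proof}

For $Q>1$, this is the inseparable endomorphism of Drinfeld's half-plane, for which see \cite{Langer}. We write $\langle N,G_i\rangle$ for the span of $N$ and the two entries of $G_i$.

\begin{definition}
A Veronese map $\psi$ is \emph{exceptional} if $N$ is the product of the lines of a subplane $\cP$ of $\PG(2,\F)$, and $\langle N,G_0\rangle=(N/g_P)\,\Gamma(\cP)$ for some point $P$ of $\cP$.
\end{definition}

An exceptional map can exist only if $k=Q^2+Q+1$, where $Q=1$ or $Q$ is a power of $p$. In the proof below we compare the units on the complements of two line arrangements. This is a standard device, used for instance in \cite{KW}.

\begin{theorem}\label{thm:external}
Let $k\geq3$, and let $\psi=(G_0;\ldots;G_{k-1};N)$ be a Veronese map into $S^*$. For every $q$, the following statements are equivalent:
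\begin{itemize}\setlength{\itemsep}{0pt}
\item[{\rm(1)}] the closure of the image of $\psi$ is the variety of an external subplane $B$;
\item[{\rm(2)}] $N$ has no zero in $\PG(2,q)$, and either $\psi(\PG(2,q^k))$ contains more than $2k$ points of $\Pi_0$ or $\psi$ is exceptional.
\end{itemize}
They imply the following statement, and for $q\geq2k$ they are equivalent to it:
\begin{itemize}
\item[{\rm(3)}] $\psi(\PG(2,q))$ is the ABB-representation of an external subplane.
\end{itemize}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$\\
In the first case, $\psi=\psi_B$ by Lemma~\ref{lem:count} and Theorem~\ref{thm:general}. The subplane $B$ is external because $N$ has no zero in $\PG(2,q)$.

Now let $\psi$ be exceptional. As $N^\sigma=N$, the map $\sigma$ preserves $\cP$, so $\Gamma(\cP)$ has a basis $\theta$ defined over $\Fq$. The space $\langle N,G_0\rangle$ is fixed by $\sigma^k$ and has greatest common divisor $N/g_P$, so we may scale $g_P$ to be defined over $\Fqk$. Then $g_P=\ell(\theta)$ and $G_0/N=A(\theta)/\ell(\theta)$ for a basis $(A,\ell)$ of linear forms over $\Fqk$. The $\ell_i$ are pairwise non-proportional, since the spaces $\langle N,G_i\rangle$ are distinct. Hence $\psi=\psi_B\circ\theta$ for a subplane $B$ of index $k$.

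By Lemma~\ref{lem:duality}, $\theta$ is dominant and permutes the points of $\PG(2,q)$. Since $\ell(\theta)$ divides $N$, the form $\ell$ has no zero in $\PG(2,q)$. So $B$ is external, and (1) and (3) hold.

\medskip\noindent
$(1)\Rightarrow(2)$\\
Since $\V_B$ spans $S^*$, the subplane $B$ has index $k$ and secant space $S$. By Lemma~\ref{lem:quadrics}, $\psi=\psi_B\circ\theta$ for a dominant rational map $\theta$ of the plane, defined over $\Fq$. Write $\theta$ as a triple of forms of degree $e$ without common factor, and let $\Gamma$ be their span. Put $g_i=\ell_i(\theta)$. The $g_i$ are pairwise non-proportional, and they span $\Gamma$ because $B$ is external. From $G_i/N=A_i(\theta)/g_i$ we get
\begin{equation}\label{eq:net}
\langle N,G_i\rangle=(N/g_i)\,\Gamma .
\end{equation}
As $\Gamma$ has no common factor, $g_i$ divides $N$.

\emph{Step 1: $N$ is a product of $k$ conjugate lines.}
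Suppose that $\prod_ig_i^{a_i}$ is constant, with $a_i\in\mathbb Z$. Since $\theta$ is dominant, $\prod_i\ell_i^{a_i}$ is constant, and so all $a_i$ are zero. Thus the exponent vectors of $g_0,\ldots,g_{k-1}$ with respect to the irreducible factors of $N$ are linearly independent. As $\deg N=k$, it follows that $N$ is a product of $k$ distinct lines $L_j$, and that the $k\times k$ matrix recording whether $L_j$ divides $g_i$ is invertible over $\mathbb Q$.

This matrix intertwines the permutations induced by $\sigma$ on the $g_i$ and on the $L_j$. So the two permutation matrices are similar, and $\sigma$ permutes the $L_j$ in a single cycle. We number the lines so that $L_j^\sigma=L_{j+1}$. Each $L_j$ then divides exactly $e$ of the $g_i$.

The $L_j$ are not concurrent, since otherwise $\Gamma$ would consist of binary forms and $\theta$ would not be dominant. A point of $\PG(2,q)$ on one $L_j$ would lie on all of them, so $N$ has no zero in $\PG(2,q)$. If $e=1$, then $\theta$ is a projectivity, (T) holds, and Lemma~\ref{lem:count} gives (2). We assume from now on that $e\geq2$.

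\emph{Step 2: all forms in $\Gamma$ vanish at every multiple point of the $L_j$.}
Let $\Gamma_j$ consist of the forms in $\Gamma$ that are divisible by $L_j$. It is a proper subspace containing two independent forms $g_i$, so $\dim\Gamma_j=2$. The spaces $\Gamma_j$ are distinct, because the matrix of Step 1 is invertible. Hence $\Gamma=\Gamma_j+\Gamma_{j'}$ for $j\neq j'$, which proves the claim.

We note two consequences. First, some form in $\Gamma$ is not divisible by $L_j$, so $L_j$ contains at most $e$ multiple points. Second, any two of the $g_i$ lie in at most one common $\Gamma_j$. So $k\binom e2\leq\binom k2$, that is,
\begin{equation}\label{eq:sidon}
e(e-1)\leq k-1 .
\end{equation}

\emph{Step 3: the $L_j$ are the lines of a subplane.}
Let $P=L_0\cap L_1$, a point fixed by $\sigma^k$. Suppose that $P$ is fixed by $\sigma^a$ with $0<a<k$. Then $P$ and $P^\sigma$ both lie on $L_1$ and on $L_{1+a}$, so $P=P^\sigma$. This makes the $L_j$ concurrent, a contradiction. So $P$ has $k$ distinct conjugates.

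Let $P$ lie on $t$ of the lines. Then each $L_j$ contains $t$ conjugates of $P$, and $t\leq e$ by Step 2. Every $g_i$ vanishes at $P$, so it is divisible by one of the $t$ lines through $P$. Each of these lines divides $e$ of the $g_i$, whence $te\geq k$. By \eqref{eq:sidon}, this forces $t=e$.

The $e$ conjugates of $P$ on $L_j$ are therefore all the multiple points on $L_j$. So any two of the lines meet in a conjugate of $P$, and $k-1=e(e-1)$. By counting pairs, any two conjugates of $P$ are joined by one of the lines. These $k$ points and $k$ lines thus form a subplane $\cP$ of order $Q=e-1$.

\emph{Step 4: $\psi$ is exceptional.}
By Step 2, the $Q+1$ lines dividing $g_i$ cover all points of $\cP$. Let two of them meet in $R$. Suppose that some line of $\cP$ through $R$ does not divide $g_i$. Then its $Q$ points other than $R$ are covered by at most $Q-1$ other lines, which is impossible. Hence $g_i$ is proportional to $g_R$. It follows that $\Gamma=\Gamma(\cP)$, and \eqref{eq:net} shows that $\psi$ is exceptional.

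\medskip\noindent
$(3)\Rightarrow(1)$ for $q\geq2k$\\
A non-zero ternary form of degree at most $q$ cannot vanish on all of $\PG(2,q)$, since it would be divisible by all $q^2+q+1$ lines. We use this three times.

Let $\psi(\PG(2,q))=\phi(B)$ with $B$ external. This set has $q^2+q+1$ points, so $\psi$ is defined at every point of $\PG(2,q)$ and maps it to an affine point. We have $B\subseteq B_S$. If $B$ had index less than $k$, then $\phi(B)$ would lie in a hyperplane of $S$. A non-zero combination of the entries of $\psi$ would then vanish on $\PG(2,q)$, which is impossible. So $S$ is the secant space of $B$.

The minors of Lemma~\ref{lem:quadrics}, composed with $\psi$, are forms of degree $2k\leq q$ that vanish on $\PG(2,q)$. They are therefore zero, and the image of $\psi$ lies in $\V_B$. The map $\psi_B^{-1}\circ\psi=w_0\circ\psi$ is given by forms of degree $k$, and it maps $\PG(2,q)$ onto itself. If it were not dominant, its image would lie in a curve of degree at most $k$ containing $\PG(2,q)$, which is again impossible. So the image of $\psi$ is dense in $\V_B$.
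\end{proof}

\begin{remark}
Exceptional maps do occur. Suppose that $\sigma$ permutes the points of $\cP$ in a single cycle, and likewise the lines. For $Q=1$ and any $q$, take three non-collinear conjugate points. For $Q>1$ and $q$ a power of $Q$, take a Singer cycle $C\in\GL(3,Q)$. By Result~\ref{lang} there is a matrix $T$ with $T^\sigma=TC$, and $\cP=T\cdot\PG(2,Q)$ is as required.

Let $N$ be the product of the lines of $\cP$, scaled to be defined over $\Fq$; it has no zero in $\PG(2,q)$. Let $\theta$ be a basis of $\Gamma(\cP)$ over $\Fq$. Write $g_P=\ell(\theta)$ with $\ell$ defined over $\Fqk$, and complete $\ell$ to a basis $(A,\ell)$. Then $G_0=A(\theta)N/g_P$ defines an exceptional Veronese map $\psi_B\circ\theta$. It does not satisfy (T), because the greatest common divisor of $\langle N,G_0\rangle$ has degree $k-Q-1$ rather than $k-1$.

By Lemma~\ref{lem:duality}, an exceptional map with $k\geq4$ is inseparable. So for $k\geq4$ and a projection that is birational onto its image, the exceptional case can be omitted from (2).
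\end{remark}

\subsection{Surfaces containing the transversal lines}

The characterisation of tangent subplanes in \cite{BJ2,RSV} suggests a simpler criterion: that a surface of the right projective type represents an external subplane as soon as it contains the transversal lines. We show that this is true for $k=3$ only. A \emph{del Pezzo sextic} is a surface that is projectively equivalent over $\F$ to the blow-up of the plane at three non-collinear points, embedded in $\PG(6,\F)$ by the cubics through these points. It contains exactly six lines, which form a hexagon and a hyperplane section.

\begin{theorem}\label{thm:transversals}
\hspace*{0.1cm}
\begin{itemize}
\item[{\rm(a)}] Let $k=3$. A surface in $S^*$, defined over $\Fq$, is the variety of an external subplane if and only if it is a del Pezzo sextic containing the three transversal lines. In particular, for every $q$, the external subplanes of $\PG(2,q^3)$ are represented precisely by the sets of $\Fq$-rational points of such surfaces in $\PG(6,q)$.
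\item[{\rm(b)}] Let $k\geq4$. There is a surface in $S^*$ that contains all transversal lines and is projectively equivalent over $\Fq$ to the variety of an external subplane, but is not itself the variety of a subplane. For $q\geq2k$, its $\Fq$-rational points do not represent an external subplane.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For an external subplane of index $3$, the lines $\ell_i$ form a triangle, and $\psi_B$ is given by the cubics through its vertices. So $\V_B$ is a del Pezzo sextic containing the $\Pi_i$. Its hexagon is the curve at infinity. The six lines are permuted by $\sigma$ in two orbits, each consisting of three disjoint lines, so $\V_B$ has no $\Fq$-rational point at infinity. By Lemma~\ref{lem:quadrics}, its $\Fq$-rational points form $\phi(B)$.

Conversely, if a del Pezzo sextic contains the three disjoint lines $\Pi_i$, then they are alternate sides of its hexagon. They span $H_\infty$, so the hexagon is the curve at infinity. Each of the other three sides meets two transversal lines, and no two of them meet the same pair. Theorem~\ref{thm:surface} now applies.

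(b) Choose $\omega$ with $\Fq(\omega)=\Fqk$, and let $B$ be a subplane with $\ell=X_0+\omega X_1+\omega^2X_2$. By Vandermonde's determinant, no three of the $\ell_i$ are concurrent. By Lemma~\ref{lem:blowup}, the curve at infinity of $\V_B$ consists of the $\Pi_i$ and of pairwise disjoint lines $E_{ij}$, where $E_{ij}$ meets $\Pi_i$ and $\Pi_j$.

The $k$ lines $E_{i,i+1}$ are permuted cyclically by $\sigma$. They contain two points of each $\Pi_i$, so they span $H_\infty$. Take a basis over $\Fqk$ of the vector space of $E_{01}$. Map it to such a basis for $\Pi_0$, map conjugates to conjugates, and fix $(0;\ldots;0;1)$. This defines a projectivity $\gamma$ over $\Fq$ that fixes $H_\infty$ and maps $E_{i,i+1}$ to $\Pi_i$.

The surface $\gamma(\V_B)$ contains all transversal lines. Since $k\geq4$, both $\gamma(\Pi_0)$ and $\gamma(E_{02})$ are further components of its curve at infinity, and they meet. By Lemma~\ref{lem:blowup}, $\gamma(\V_B)$ is not the variety of a subplane.

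A point at infinity of $\V_B$ lies over one of the lines $\ell_i$, and these contain no point of $\PG(2,q)$. So the $\Fq$-rational points of $\gamma(\V_B)$ form the set $\gamma\psi_B(\PG(2,q))$. The last claim follows from Theorem~\ref{thm:external}, applied to the Veronese map $\gamma\psi_B$.
\end{proof}

\begin{remark}
The hypothesis $q\geq2k$ is used only to recover a given surface from its finite set of rational points. For $q<k$, one can add forms vanishing on $\PG(2,q)$ to the entries of $\psi$ without changing $\psi(\PG(2,q))$. We do not claim that the bound $q\geq 2k$ or the constant $2k$ in Lemma~\ref{lem:count} is best possible. For $m\geq3$, Theorems~\ref{thm:general} and~\ref{thm:intrinsic} characterise the subgeometries and their varieties, but we have not listed all Veronese maps that parametrise these varieties.
\end{remark}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

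\bibitem{Andre} J. Andr\'e. \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe. \emph{Math. Z.} 60 (1954), 156--186.

\bibitem{BC} A. Barlotti and J. Cofman. Finite Sperner spaces constructed from projective and affine spaces. \emph{Abh. Math. Sem. Univ. Hamburg} 40 (1974), 231--241.

\bibitem{BJ1} S.G. Barwick and W.-A. Jackson. Sublines and subplanes of $\PG(2,q^3)$ in the Bruck-Bose representation in $\PG(6,q)$. \emph{Finite Fields Appl.} 18 (2012), 93--107.

\bibitem{BJ2} S.G. Barwick and W.-A. Jackson. A characterisation of tangent subplanes of $\PG(2,q^3)$. arXiv:1204.4953.

\bibitem{BJ3} S.G. Barwick and W.-A. Jackson. The exterior splash in $\PG(6,q)$: transversals. \emph{Innov. Incidence Geom.} 17 (2019), no.~1; arXiv:1409.6794.

\bibitem{BB} R.H. Bruck and R.C. Bose. The construction of translation planes from projective spaces. \emph{J. Algebra} 1 (1964), 85--102.

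\bibitem{DDV} L. Denaux, J. D'haeseleer and G. Van de Voorde. A higgledy-piggledy set of planes based on the ABB-representation of linear sets. arXiv:2211.08053.

\bibitem{DLP} N. Durante, G. Longobardi and V. Pepe. $(d,\sigma)$-Veronese variety and some applications. arXiv:2107.07366.

\bibitem{FSW} A. Fink, D.E. Speyer and A. Woo. A Gr\"obner basis for the graph of the reciprocal plane. arXiv:1703.05967.

\bibitem{GST} M. Garrousian, A. Simis and \c{S}. Toh\u{a}neanu. A blowup algebra of hyperplane arrangements. arXiv:1701.03470.

\bibitem{Hartshorne} R. Hartshorne. \emph{Algebraic Geometry}. Springer, New York, 1977.

\bibitem{KW} S. Kurul and A. Werner. On endomorphisms of arrangement complements. arXiv:1708.06260.

\bibitem{Lang} S. Lang. Algebraic groups over finite fields. \emph{Amer. J. Math.} 78 (1956), 555--563.

\bibitem{Langer} A. Langer. Birational geometry of compactifications of Drinfeld half-spaces over a finite field. arXiv:1711.05281.

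\bibitem{LV} M. Lavrauw and G. Van de Voorde. Field reduction and linear sets in finite geometry. arXiv:1310.8522.

\bibitem{LZ} M. Lavrauw and C. Zanella. Subspaces intersecting each element of a regulus in one point, Andr\'e-Bruck-Bose representation and clubs. arXiv:1409.1081.

\bibitem{RSV} S. Rottey, J. Sheekey and G. Van de Voorde. Subgeometries in the Andr\'e/Bruck-Bose representation. \emph{Finite Fields Appl.} 35 (2015), 115--138; arXiv:1409.6123.

\bibitem{Schenck} H. Schenck. Resonance varieties via blowups of $\PP^2$ and scrolls. arXiv:1012.0931.

\end{thebibliography}

\end{document}
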